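\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bp}{\mathbf p}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\sP}{\mathscr P}
\newcommand{\oP}{\overline{\mathscr P}}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\ff}{\mathfrak f}

\title[Open ASEP with arbitrary boundary rates]{Weakly asymmetric open ASEP with arbitrary boundary rates and initial data}
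\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weakly asymmetric ASEP on an interval and on a half line, with reservoir rates that depend arbitrarily on the scaling parameter. We prove that the height function converges to the open KPZ equation whenever the rescaled effective densities of the reservoirs converge in $(-\infty,+\infty]$. The value $+\infty$ gives a Dirichlet condition for the stochastic heat equation. For the value $-\infty$ we prove that there is no such limit. The exponentiated initial data need only converge as measures, which on the interval always holds along subsequences after a height shift. Earlier theorems on the interval required all four rates to be $\frac14+O(N^{-1/2})$. The stationary measures on the interval also converge throughout our range of parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

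The open asymmetric simple exclusion process (ASEP) describes particles driven through a channel of length $N$ between two reservoirs. Particles enter and leave at rates $\alpha,\gamma$ on the left and $\delta,\beta$ on the right. Corwin and Shen \cite{CS} proved that, when the asymmetry has order $N^{-1/2}$, the height function converges to the KPZ equation with Neumann boundary conditions. Equivalently, its exponential converges to the stochastic heat equation (SHE) with Robin boundary conditions.

That theorem and its later extensions on the interval require all four rates to be $\frac14+O(N^{-1/2})$, with bulk rates close to $\frac12$. The phase diagram, however, depends on the rates only through two effective densities $\varrho_A,\varrho_B$, and reservoirs of very different speeds can have the same effective density. For example, the classical model with $\gamma=\delta=0$ is not covered.

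In this paper we determine exactly when the KPZ limit holds. Let the rates be arbitrary, put $\e=1/N$, and set
\begin{equation}\label{e:uv}
u_\e=\e^{-1/2}(2\varrho_A-1),\qquad v_\e=\e^{-1/2}(1-2\varrho_B).
\end{equation}
If $u_\e$ and $v_\e$ converge in $(-\infty,+\infty]$, the limit is the SHE with Robin or Dirichlet boundary conditions (Theorem~\ref{t:main}). If either tends to $-\infty$, no recentering of the height function gives such a limit (Theorem~\ref{t:converse}). We need no moment or H\"older assumption on the initial data. The same statements hold on the half line.

We follow the scheme of Bertini and Giacomin \cite{BG} and of \cite{CS}, which is to apply G\"artner's transform \cite{G}, prove tightness and identify the limit. There are three changes. First, the transform satisfies a closed linear equation for \emph{all} boundary rates, provided that the boundary sites are given a different mass from the bulk sites (Lemma~\ref{l:HC}). Second, we replace the method of images by energy and barrier estimates. These are uniform in that mass and in the Robin parameter, up to the Dirichlet limit. Third, the ``key estimate'' of \cite{BG,CS}, which identifies the noise, is obtained in a few lines by applying the product rule at two neighbouring sites (Lemma~\ref{l:key}). We have not found the first or the third observation in the literature.

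\subsection{Earlier results on the interval}

Under Liggett's condition $\alpha/p+\gamma/q=\beta/p+\delta/q=1$, the transform of open ASEP appears in \cite{GLM,CS}. Corwin and Shen proved convergence under this condition, for Robin parameters $A,B\ge0$ and near-equilibrium data. Parekh \cite{P1} extended the result to real $A,B$ and to narrow wedge data. Gon\c calves, Perkowski and Simon \cite{GPS} treated a product stationary measure by energy solutions, and Yang \cite{Y1} treated non-simple variants under an analogue of Liggett's condition. See \cite{C} for a survey.

The closest work is that of Yang \cite{Y2}. He removed Liggett's condition for rates of the form $\frac14+N^{-1/2}g(\eta)$, where $g$ is a local function, under moment and H\"older assumptions on the initial data. Theorem~\ref{t:local} contains his convergence theorems.

Stationary measures of open ASEP were shown to converge in \cite{CK,H,Y2,SY}, again for rates $\frac14+O(N^{-1/2})$. For finite $A,B$ the stationary measure of the limiting equation is unique \cite{KM,P3} and explicit \cite{DGR}.

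\subsection{Earlier results on the half line}

The papers \cite{CS,P1,Y2} also treat the half line, under the same restrictions on the rates. The Dirichlet SHE was obtained from polymers in \cite{P2}. Barraquand, Blondel and Simon \cite{BBS} derived it from half line ASEP for the particular rates $\alpha=p$, $\gamma=0$. They treat near-equilibrium data and, using exact moment formulas from \cite{BC}, the empty initial configuration. We use no exact formulas.

\subsection*{Outline}
Section~\ref{s:def} defines the models and states the results. Section~\ref{s:HC} derives the microscopic SHE. Section~\ref{s:tight} proves heat kernel bounds, moment bounds and tightness. Section~\ref{s:proof} identifies the limit, and then treats positivity, stationary measures and the converse theorem.

\section{The models and the main results}\label{s:def}

\begin{definition}[ASEP-H and ASEP-B]
As in \cite{CS}, ASEP-H has sites $\Z_{>0}$ and ASEP-B has sites $\{1,\dots,N\}$. We write $\eta(j)=1$ if $j$ is occupied and $\eta(j)=-1$ otherwise. Subject to exclusion, particles jump right at rate $p$ and left at rate $q$. At site $1$ they are created at rate $\alpha$ and removed at rate $\gamma$. In ASEP-B they are also created at rate $\delta$ and removed at rate $\beta$ at site $N$.

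The height function satisfies $h_t(j)-h_t(j-1)=\eta_t(j)$, and $h_t(0)-h_0(0)$ is twice the net number of particles removed at site $1$. The value $h_0(0)$ may be any real number.
\end{definition}

\begin{definition}[Weakly asymmetric scaling]
Let $\theta=\sqrt\e$, $p=\frac12e^\theta$, $q=\frac12e^{-\theta}$ and $\nu=\cosh\theta-1$. The boundary rates are arbitrary nonnegative functions of $\e$. For ASEP-H let $I=\R_+$. For ASEP-B let $I=[0,1]$ and $\e=1/N$. On $\Lambda=I\cap\e\Z$ set
\[
Z^\e_T(X)=\exp\big(\theta\,h_{T/\e^2}(X/\e)+\nu T/\e^2\big).
\]
We extend $Z^\e_T$ to $I$ by linear interpolation and write $H^\e=\log Z^\e$.
\end{definition}

For ASEP-H, every reference to the right boundary is to be omitted.

\begin{definition}[Boundary parameters]
The effective density $\varrho_A$ is the smallest root in $[0,1]$ of
\begin{equation}\label{e:rho}
\alpha(1-\varrho)-\gamma\varrho=(p-q)\varrho(1-\varrho).
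\end{equation}
We also set
\[
\kappa_A=\alpha e^{-\theta}+\gamma e^\theta,\qquad A_\e=\frac{\alpha+\gamma-\kappa_A-\nu}{\e\kappa_A},
\]
with $A_\e=-\infty$ if $\kappa_A=0$. Replacing $(\alpha,\gamma)$ by $(\beta,\delta)$ defines $1-\varrho_B$, $\kappa_B$ and $B_\e$.
\end{definition}

These are the effective densities of \cite{CS}. Our only assumption on the rates concerns the quantities \eqref{e:uv}.

\begin{assumption}\label{a:rates}
There are $A,B\in(-\infty,+\infty]$ such that $u_\e\to A+\frac12$ and $v_\e\to B+\frac12$.
\end{assumption}

By Lemma~\ref{l:par}, this is equivalent to $A_\e\to A$ and $B_\e\to B$. We call an endpoint of $I$ \emph{Dirichlet} if its parameter is infinite.

\begin{definition}[Initial measures]
Let $m(0)=\e/(2\kappa_A)$ and, for ASEP-B, $m(1)=\e/(2\kappa_B)$. Let $m(x)=\e$ at all other points of $\Lambda$, which we call the bulk. Put
\[
\psi_\e(X)=\min\{1,\;X+1/A_\e,\;1-X+1/B_\e\},
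\]
where the second entry is included only if $A=\infty$ and the third only if $B=\infty$. Let $\psi=\lim\psi_\e$, and define
\[
\mu^\e=\sum_{x\in\Lambda}m(x)\psi_\e(x)Z^\e_0(x)\,\delta_x .
\]
Let $\mathcal M$ be the space of nonnegative measures $\mu$ on $I$ such that $e^{-aX^2}\mu(dX)$ is finite for every $a>0$. Convergence in $\mathcal M$ means weak convergence of all these finite measures.
\end{definition}

When $A,B$ are finite we simply have $\psi_\e=\psi=1$. The growth condition defining $\mathcal M$ is the one used for the SHE on $\R$ in \cite{CD}.

Let $\sP_T(X,Y)$ be the heat kernel of $\frac12\partial_X^2$ on $I$ with the conditions $f'(0)=Af(0)$ and $f'(1)=-Bf(1)$, read as $f=0$ at a Dirichlet endpoint. Let $\oP_T(X,Y)=\sP_T(X,Y)/\psi(Y)$, extended by continuity to Dirichlet endpoints.

\begin{definition}[Mild solution]
Let $W$ be a space-time white noise and $\mu\in\mathcal M$. A continuous adapted process $\sZ$ on $(0,\infty)\times I$ is a mild solution of $\partial_T\sZ=\frac12\partial_X^2\sZ+\sZ\dot W$ started from $\mu$ if, for each $(T,X)$,
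\begin{equation}\label{e:mild}
\sZ_T(X)=\int_I\oP_T(X,Y)\,\mu(dY)+\int_0^T\!\!\int_I\sP_{T-S}(X,Y)\sZ_S(Y)\,W(dS\,dY),
\end{equation}
and if, for all $a,\bar T>0$,
\begin{equation}\label{e:class}
\int_0^{\bar T}\!\!\int_I\psi(X)^2e^{-aX^2}\,\E\big[\sZ_T(X)^2\big]\,dX\,dT<\infty .
\end{equation}
A random $\mu$ is taken independent of $W$, and the definition is applied conditionally on $\mu$.
\end{definition}

An initial function $f$ corresponds to $\mu=\psi f\,dX$. If $A=\infty$, then $\mu=\delta_0$ corresponds to the initial datum $-\delta_0'$.

\begin{proposition}\label{p:wp}
For all $A,B\in(-\infty,\infty]$ and $\mu\in\mathcal M$ there is a unique mild solution, and it is nonnegative. If $\mu\ne0$, then almost surely, on each compact subset of $(0,\infty)\times I$, it is bounded below by a positive multiple of $\psi$.
\end{proposition}

We can now state the main theorem.

\begin{theorem}\label{t:main}
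Consider ASEP-H or ASEP-B under Assumption~\ref{a:rates}.
\begin{enumerate}
\item[(i)] If $\mu^\e\Rightarrow\mu$ in $\mathcal M$, then $Z^\e\Rightarrow\sZ$ in $D([S,\bar T],C(I))$ for all $0<S<\bar T$, where $\sZ$ is the mild solution started from $\mu$.
\item[(ii)] Suppose that $Z_0^\e\Rightarrow\sZ^{ic}$ in $C(I)$, that $\sZ^{ic}$ vanishes at Dirichlet endpoints, and that $\sup_Xe^{-aX^2}Z^\e_0(X)$ is tight for each $a>0$. Then the convergence holds in $D([0,\bar T],C(I))$, with $\mu=\psi\sZ^{ic}dX$.
\end{enumerate}
\end{theorem}

Here $C(I)$ has the topology of locally uniform convergence. When $\mu\neq0$ almost surely, it follows that $H^\e$ converges to the Hopf--Cole solution $\log\sZ$ of the KPZ equation, locally uniformly on $(0,\infty)\times\{\psi>0\}$.

The range of parameters cannot be enlarged.

\begin{theorem}\label{t:converse}
Consider ASEP-H or ASEP-B with any initial data and any rates such that $u_\e\to-\infty$. Let $0\le S<S'$, and let $J=[X_0,X_1]$ be a nondegenerate interval in the interior of $I$. Then
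\[
\sup_{T\in[S,S']}\Big(\max_{[0,X_1]}H^\e_T-\min_JH^\e_T\Big)\longrightarrow\infty\quad\text{in probability.}
\]
The mirror statement holds if $v_\e\to-\infty$.
\end{theorem}

We do not identify the fluctuations in this excluded regime. For ASEP-B we may always choose $h_0(0)$ so that $\mu^\e$ is a probability measure on $[0,1]$. The laws of $\mu^\e$ are then tight; this compactification is used for the limiting equation in \cite{P3}. Passing to subsequences in the two theorems gives the following dichotomy.

\begin{corollary}
Consider ASEP-B with arbitrary rates and arbitrary initial configurations. The processes $Z^\e_T(\cdot)/Z^\e_T(\frac12)$, $T>0$, are tight, with limit points that are continuous and are positive on $(0,1)$, if and only if $u_\e$ and $v_\e$ are bounded below. In that case every limit point has the form $\sZ_T(\cdot)/\sZ_T(\frac12)$ for a mild solution $\sZ$.
\end{corollary}

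Call a law on $\{f\in C([0,1]):f\ge0,\ f(\frac12)=1\}$ \emph{stationary} if it is preserved by the evolution $T\mapsto\sZ_T(\cdot)/\sZ_T(\frac12)$.

\begin{theorem}\label{t:stat}
For all $A,B\in(-\infty,\infty]$ there is exactly one stationary law. Under Assumption~\ref{a:rates}, the law of $Z^\e_0(\cdot)/Z^\e_0(\frac12)$ in the steady state of ASEP-B converges to it.
\end{theorem}

Finally, we allow the configuration dependence considered in \cite{Y2}. Replace $\alpha$ by $\alpha(1+\theta g_\alpha(\eta))$, and likewise $\beta,\gamma,\delta$. The functions $g$ are bounded uniformly in $\e$ and depend on a fixed number of sites next to the relevant boundary. The quantities $\kappa_A,A_\e,m$ are still computed from the unperturbed rates. Put
\[
\ff_0(\eta)=\frac{2\sinh\theta}{\theta\kappa_A}\Big(\alpha e^{-\theta}g_\alpha(\eta)\mathbf 1_{\eta(1)=-1}-\gamma e^\theta g_\gamma(\eta)\mathbf 1_{\eta(1)=1}\Big).
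\]
Define $\ff_1$ by replacing $(\alpha,\gamma,\kappa_A,\eta(1))$ with $(\beta,\delta,\kappa_B,-\eta(N))$. Both functions are uniformly bounded. Let $\bar\ff_0,\bar\ff_1$ be their means under the product Bernoulli$(\frac12)$ measure.

\begin{theorem}\label{t:local}
Theorems~\ref{t:main} and~\ref{t:stat} hold for the perturbed model, with Assumption~\ref{a:rates} replaced by $A_\e+\bar\ff_0\to A$ and $B_\e+\bar\ff_1\to B$ in $(-\infty,\infty]$.
\end{theorem}

\begin{remark}[Examples]
(a) If $\gamma=0$, then $\varrho_A=\min\{1,\alpha/(p-q)\}$. So the model with $\gamma=\delta=0$ converges to the open KPZ equation with parameters $A,B\in\R$ when
\[
\alpha=\tfrac12\sqrt\e+(\tfrac A2+\tfrac14)\e,\qquad\beta=\tfrac12\sqrt\e+(\tfrac B2+\tfrac14)\e .
\]

(b) For rates that do not depend on $\e$, we get $A=\infty$ if $\alpha>\gamma$, and $A=-\frac12-\frac1{4\alpha}$ if $\alpha=\gamma>0$. If $\alpha<\gamma$, Theorem~\ref{t:converse} applies.

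(c) Start ASEP-H from the empty configuration with $h_0(0)=0$. For finite $A$, we have $\e^{-1/2}\mu^\e\to\delta_0$ under Liggett's condition, as in \cite{P1}. For the rates in (a) the limit is $2\delta_0$, because $m(0)\sim\sqrt\e$. For $\alpha=p$ and $\gamma=0$ we have $\e^{-1}\mu^\e\to2\delta_0$, which is the datum $-2\delta_0'$ of \cite{BBS}.
\end{remark}

\section{The microscopic SHE for general rates}\label{s:HC}

We prove Theorem~\ref{t:local} together with the other results. To do so we add $\bar\ff_0,\bar\ff_1$ to $A_\e,B_\e$ and subtract them from $\ff_0,\ff_1$. Thus $\ff_0,\ff_1$ have mean zero from now on, and they vanish for ordinary ASEP.

In the rest of the paper $s,t,x,y$ are macroscopic variables, $Z=Z^\e$, and $\eta_t$ is the configuration at microscopic time $t/\e^2$. We write $\partial\Lambda$ for the set of endpoints of $I$, and
\[
\nabla f(x)=\frac{f(x+\e)-f(x)}\e,\quad\Delta f(x)=\frac{\nabla f(x)-\nabla f(x-\e)}\e,\quad\langle f,g\rangle=\sum_{x\in\Lambda}m(x)f(x)g(x).
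\]
Define $Lf=\frac12\Delta f$ in the bulk, and
\[
Lf(0)=\frac{\nabla f(0)-A_\e f(0)}{2m(0)},\qquad Lf(1)=\frac{-\nabla f(1-\e)-B_\e f(1)}{2m(1)} .
\]
Summation by parts shows that $L$ is self-adjoint. With $\mathcal D(f)=\e\sum_x(\nabla f(x))^2$,
\begin{equation}\label{e:form}
-2\langle f,Lf\rangle=\mathcal D(f)+A_\e f(0)^2+B_\e f(1)^2 .
\end{equation}

\begin{lemma}\label{l:HC}
For all rates with $\kappa_A,\kappa_B>0$,
\begin{equation}\label{e:dshe}
dZ_t(x)=LZ_t(x)\,dt-\mathbf 1_{x\in\partial\Lambda}\frac{\ff_x(\eta_t)}{2m(x)}Z_t(x)\,dt+dM_t(x),
\end{equation}
where $M(x)$ is the compensated sum of the jumps of $Z(x)$. These jumps have relative size $O(\theta)$ and rate at most $C/(\e m(x))$, and no two sites jump together. In the bulk,
\begin{equation}\label{e:bracket}
\e\frac d{dt}\langle M(x)\rangle_t=(1+O(\theta))Z_t(x)^2-\Gamma_t(x),\qquad\Gamma_t(x):=\e\,\nabla Z_t(x)\nabla Z_t(x-\e).
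\end{equation}
\end{lemma}

\begin{proof}
We compute drifts per unit of microscopic time. At a bulk point, the drift of $Z(x)$ divided by $Z(x)$ is
\[
\nu+p(e^{-2\theta}-1)=e^{-\theta}-1,\qquad\nu+q(e^{2\theta}-1)=e^\theta-1,\qquad\text{or}\qquad\nu,
\]
according as $h$ has a local maximum, a local minimum or neither. In each case it equals $\frac12\e^2\Delta Z(x)/Z(x)$. For $x=\e j$, both sides of \eqref{e:bracket} equal $(1-\eta(j)\eta(j+1)+O(\theta))Z(x)^2$.

At the left boundary $Z(\e)=e^{\theta\eta(1)}Z(0)$, so
\[
\mathbf 1_{\eta(1)=-1}Z(0)=\frac{e^\theta Z(0)-Z(\e)}{2\sinh\theta},\qquad\mathbf 1_{\eta(1)=1}Z(0)=\frac{Z(\e)-e^{-\theta}Z(0)}{2\sinh\theta}.
\]
For the unperturbed model the drift of $Z(0)$ is therefore
\begin{multline}\label{e:drift0}
\big(\nu+\alpha(e^{-2\theta}-1)\mathbf 1_{\eta(1)=-1}+\gamma(e^{2\theta}-1)\mathbf 1_{\eta(1)=1}\big)Z(0)\\
=\kappa_A\big(Z(\e)-Z(0)\big)-(\alpha+\gamma-\kappa_A-\nu)Z(0),
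\end{multline}
which is $\e^2LZ(0)$. The perturbation adds $-\e\kappa_A\ff_0Z(0)$, with $\ff_0$ taken before centering. The jump rate at $0$ is at most $C\kappa_A$. The right boundary is the mirror image.
\end{proof}

Liggett's condition says exactly that $m\equiv\e$. The next lemma shows that, under our assumption, the boundary masses always tend to zero. It refers to $A_\e$ before the shift by $\bar\ff_0$.

\begin{lemma}\label{l:par}
For $A\in[-\infty,\infty]$, we have $u_\e\to A+\frac12$ if and only if $A_\e\to A$. If $u_\e$ is bounded below, then $m(0)\le C\theta$ and $A_\e\le C/\theta$. If $u_\e\to-\infty$, then
\begin{equation}\label{e:blow}
\frac{\nu+\kappa_A-\alpha-\gamma}{\e(2\kappa_A+\e)}\longrightarrow\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\alpha+\gamma$, $r=2\varrho_A-1=\theta u_\e$ and $k=\sigma-\kappa_A-\nu$. The definition of $\varrho_A$ gives
\begin{equation}\label{e:amg}
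\alpha-\gamma=r\sigma+\tfrac12(1-r^2)\sinh\theta,\qquad\sigma\ge\alpha\ge\varrho_A\sinh\theta .
\end{equation}
Since $\kappa_A=\sigma\cosh\theta-(\alpha-\gamma)\sinh\theta$ and $\sinh^2\theta=2\nu+\nu^2$,
\[
k=\sigma(r\sinh\theta-\nu)-\nu r^2+\tfrac12\nu^2(1-r^2).
\]
Also $e^{-\theta}\sigma\le\kappa_A\le e^\theta\sigma$. There are three cases.

If $u_\e$ is bounded, then $\sigma\ge\theta/3$ and $k/(\e\sigma)=u_\e-\frac12+O(\theta)$. If $u_\e\to\infty$, then $\nu r^2/\sigma\le r\theta/2$, so $k/(\e\sigma)\ge u_\e/2-1$. If $u_\e\to-\infty$, then eventually $-k\ge\e\sigma|u_\e|+\e^2u_\e^2/4$, which gives $A_\e\to-\infty$ and \eqref{e:blow}.

This proves one implication, and the other follows by taking subsequences. Finally, if $u_\e$ is bounded below then $\kappa_A\ge c\theta$, and in all cases $A_\e\le(e^\theta-1)/\e$.
\end{proof}

Until Section~\ref{s:converse} we work under the hypotheses of Theorem~\ref{t:main} or~\ref{t:local}. Thus
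\begin{equation}\label{e:standing}
A_\e,B_\e\ge-C,\qquad m\le C\theta,\qquad c\theta\le\psi_\e\le1 .
\end{equation}
The constants $c,C>0$ do not depend on $\e$. Each estimate holds for all sufficiently small $\e$, and the threshold may depend on the other parameters in that estimate.

\section{Tightness}\label{s:tight}

\subsection{Heat kernel estimates}

Let $\bp_t(x,y)$ be the symmetric nonnegative kernel defined by $\bp_tf(x):=e^{tL}f(x)=\sum_ym(y)\bp_t(x,y)f(y)$. Put
\[
D_t(r)=\min\{r^2/t,\ |r|/\e\},\qquad D=D_1,\qquad\Phi(t)=t^{-1/2}+\sup_{x,y}\bp_{t/2}(x,y).
\]

\begin{proposition}\label{p:kernel}
Fix $\bar T>0$. For $0<t\le\bar T$ and $w\in\{1,\psi_\e\}$,
\begin{gather}
\int_0^t\Phi(s)\,ds\le C(\sqrt t+\e),\qquad\text{and}\quad\Phi(t)\le Ct^{-1/2}\ \text{ if }t\ge\e^2,\label{e:Phi}\\
w(x)\bp_t(x,y)\le C\Phi(t)w(y)e^{-cD_t(x-y)},\label{e:sup}\\
\sum_xm(x)w(x)\bp_t(x,y)e^{cD_t(x-y)}\le Cw(y),\label{e:sum}\\
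\sqrt t\,|\nabla_y\bp_t(x,y)|+t\,|\partial_t\bp_t(x,y)|\le Ct^{-1/2}e^{-cD_t(x-y)}\quad\text{if }t\ge\e^2,\label{e:grad}\\
\bp_t(x,y)\le Ct^{-1}\psi_\e(y)e^{-cD_t(x-y)}\quad\text{if }t\ge\e,\label{e:decay}\\
\int_0^{\bar T}\sum_ym(y)\big(\bp_s(x,y)-\bp_s(x',y)\big)^2ds\le C|x-x'|.\label{e:energy}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: tails.} Let $A_\e,B_\e\ge-K$. Choose a smooth function $g_0$ on $I$, bounded above and away from zero and with bounded derivatives, such that $g_0'(0)<-Kg_0(0)$ and $g_0'(1)>Kg_0(1)$. Let $\hat x$ be the bulk point nearest to $x$. For $0\le b\le1/\e$ put
\[
g(z)=g_0(z)\cosh(b(z-\hat x)).
\]
Then $Lg\le0$ on $\partial\Lambda$ and $Lg\le C(1+b^2)g$ in the bulk. Hence $\bp_tg(x)\le Ce^{C_1b^2t}$ for some $C_1\ge1$. Taking $b=\min\{r/t,1/\e\}/(2C_1)$ gives
\begin{equation}\label{e:tail}
\sum_{|z-x|\ge r}m(z)\bp_t(x,z)\le Ce^{-cD_t(r)},\qquad r\ge0 .
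\end{equation}
This proves \eqref{e:sum} for $w=1$. In the sum $\bp_t(x,y)=\sum_zm(z)\bp_{t/2}(x,z)\bp_{t/2}(z,y)$, each $z$ is at distance at least $|x-y|/2$ from $x$ or from $y$. So \eqref{e:tail} also proves \eqref{e:sup} for $w=1$.

\emph{Step 2: spectral bounds.} We have $|f(x)-f(y)|^2\le|x-y|\mathcal D(f)$. Averaging over the bulk points $y$ within distance $r$ of $x$ gives, for $r\ge\e$ in a bounded range,
\[
f(x)^2\le C\big(r^{-1}\langle f,f\rangle+r\,\mathcal D(f)\big).
\]
Apply this with a small fixed $r$ in \eqref{e:form}. We obtain $C_0$ such that $\mathsf H=C_0-L$ satisfies $\langle f,\mathsf Hf\rangle\ge\frac14\mathcal D(f)+\langle f,f\rangle$. Let $\mathbf e_x=\mathbf 1_x/m(x)$, so that $\langle f,\mathbf e_x\rangle=f(x)$. By duality, the two inequalities for $f$ give
\[
\langle\mathbf e_x-\mathbf e_{x'},\mathsf H^{-1}(\mathbf e_x-\mathbf e_{x'})\rangle\le4|x-x'|,\qquad\langle\mathbf e_x,(r^{-2}+\mathsf H)^{-1}\mathbf e_x\rangle\le Cr .
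\]
By the spectral theorem, the first bound implies \eqref{e:energy}. The second, with $r=\sqrt{2t}$ and the Cauchy--Schwarz inequality, implies
\begin{equation}\label{e:diag}
|\partial_t^k\bp_t(x,y)|\le Ct^{-k-1/2},\qquad k=0,1,2,\quad\e^2/2\le t\le2\bar T .
\end{equation}
With $r=\e$ it implies $\int_0^{\e^2}\bp_s(x,x)\,ds\le C\e$. Now $\sup_{x,y}\bp_s(x,y)=\sup_x\bp_s(x,x)$, and $\bp_s(x,x)\le C/\e$ in the bulk by \eqref{e:tail}. There are at most two boundary points, so \eqref{e:Phi} follows.

\emph{Step 3: derivatives.} On an interval of length $\tau$ one has $|F'|\le2\tau^{-1}\sup|F|+\tau\sup|F''|$, and the same holds for difference quotients. Apply this to $s\mapsto\bp_s(x,y)$ on $[t,t+\tau]$, with $\tau=te^{-c'D_t(x-y)}$ and $c'$ small. By Step 1 and \eqref{e:diag} we get the bound on $\partial_t\bp$.

Next apply it in $y$, on a lattice interval of length comparable to $\sqrt t$. Only second differences at bulk points occur, and these equal $2\partial_t\bp$. On such an interval, $D_t(x-\cdot)\ge cD_t(x-y)-C$. This proves \eqref{e:grad}.

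\emph{Step 4: Dirichlet endpoints.} The bound \eqref{e:decay} follows from Steps 1 and 2 unless $\psi_\e(y)<\min\{1,\sqrt t\}$. So suppose that $\psi_\e(y)=y+1/A_\e<\sqrt t$; the other endpoint is treated in the same way. The equation at $0$ reads
\begin{equation}\label{e:bc}
A_\e\,\bp_t(x,0)=\nabla_y\bp_t(x,0)-2m(0)\,\partial_t\bp_t(x,0).
\end{equation}
For $t\ge\e$ we have $m(0)\le C\sqrt t$, so the right side is at most $Ct^{-1}e^{-cD_t(x)}$. Adding the increments from $0$ to $y$ gives \eqref{e:decay}.

\emph{Step 5: the weight $w=\psi_\e$.} With $r=|x-y|$ we have $\psi_\e(x)\le\psi_\e(y)+r$. If $t\le\e$, then $\psi_\e(x)/\psi_\e(y)\le1+Cr/\theta\le C(1+D_t(r))$, so \eqref{e:sup} and \eqref{e:sum} follow from the case $w=1$.

If $t\ge\e$, we bound $r\,\bp_t(x,y)$ using \eqref{e:decay} and $r/\sqrt t\le1+D_t(r)$. This gives \eqref{e:sup}. Then \eqref{e:sum} follows, because $\sum_xm(x)e^{-cD_t(x-y)}\le C\sqrt t$ by \eqref{e:standing}.
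\end{proof}

\begin{proposition}\label{p:kconv}
Locally uniformly in $t>0$ and $x,y\in I$, we have $\bp_t(x,y)\to\sP_t(x,y)$ and $\bp_t(x,y)/\psi_\e(y)\to\oP_t(x,y)$.
\end{proposition}

\begin{proof}
By \eqref{e:grad} and symmetry, the kernels are locally equicontinuous. Their second differences in $y$ are locally bounded. So along any convergent subsequence the gradients in $y$ converge as well, up to the boundary.

A limit point solves the heat equation in $(t,y)$ and has Gaussian decay. It satisfies the boundary conditions by \eqref{e:bc}, since $m(0),m(1)\to0$. If $\varphi$ is smooth and compactly supported in the interior of $I$, then $L\varphi$ is bounded, so $|\bp_t\varphi-\varphi|\le Ct$. Uniqueness for the heat equation now identifies the limit as $\sP$.

It remains to consider the ratio near a Dirichlet endpoint, say $0$. By \eqref{e:bc} and Taylor expansion,
\[
\bp_t(x,y)=(y+1/A_\e)\,\nabla_y\bp_t(x,0)+O(\theta/A_\e+y^2).
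\]
Hence $\bp_t(x,y)/\psi_\e(y)=\nabla_y\bp_t(x,0)+O(\theta+y)$, and the convergence is uniform up to $y=0$.
\end{proof}

Let $Q_t(X,Y)=\psi(Y)\oP_t(Y,X)$. Passing to the limit, and using the semigroup property for the mixed derivative, we obtain for $t\le\bar T$
\begin{equation}\label{e:cont}
Q_t+\sP_t+\sqrt t\,|\partial_X\sP_t|+t\,|\partial_t\sP_t|+t^{3/2}|\partial_X\partial_t\sP_t|\le Ct^{-1/2}e^{-c(X-Y)^2/t}.
\end{equation}
This applies to every pair $A,B\in(-\infty,\infty]$, since by \eqref{e:rho} each pair arises from some rates.

\subsection{Moment bounds}

By Skorokhod's representation theorem and conditioning, it is enough to prove Theorem~\ref{t:main} for deterministic initial data with $\mu^\e\to\mu$. In case (ii) the hypotheses say that $Z_0^\e$ converges in law for the family of norms $\sup_Xe^{-aX^2}|f(X)|$, $a>0$. So there we may assume deterministic convergence in these norms.

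On the half line, $Z_0(y)\le Z_0(\e)e^{y/\theta}\le C\e^{-3/2}e^{y/\theta}$ for $y\ge\e$. Thus the region $y>1/\e$, where $D(y)=y/\e$, is negligible in the integral below. For every $a>0$ we get
\begin{equation}\label{e:init}
\int e^{-aD(y)}\mu^\e(dy)\le C,\qquad\text{and in case (ii)}\quad Z_0(y)\le Ce^{aD(y)} .
\end{equation}
We shall use without comment that $D_t\ge cD$ for $t\le\bar T$, and that $D(y)\le4D(x)+4D(x-y)$. For example, \eqref{e:decay}, \eqref{e:init} and Proposition~\ref{p:kconv} give
\begin{equation}\label{e:meanconv}
\bp_tZ_0(x)\longrightarrow\int\oP_t(x,Y)\,\mu(dY)\qquad\text{locally uniformly on }(0,\infty)\times I .
\end{equation}
Write $\|\cdot\|_n$ for the $L^n$ norm of a random variable.

\begin{proposition}\label{p:mom}
For all $n\ge1$, $a>0$ and $0<S<\bar T$,
\begin{equation}\label{e:mom}
\|Z_t(x)\|_n\le Ce^{aD(x)},\qquad t\in[S,\bar T].
\end{equation}
For ASEP-B the right side may be replaced by $C\psi_\e(x)$. In case (ii), \eqref{e:mom} also holds with $S=0$. Moreover, for $0<\tau\le\bar T$,
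\begin{equation}\label{e:layer}
\int_0^\tau\Big(\sum_ym(y)\psi_\e(y)^2e^{-aD(y)}\E Z_s(y)^2+\sum_{b\in\partial\Lambda}\psi_\e(b)\E Z_s(b)\Big)ds\le C(\sqrt\tau+\e).
\end{equation}
\end{proposition}

\begin{proof}
We compare the moments with a Schr\"odinger semigroup and then use Khasminskii's method, as in \cite{S}.

Let $U(t,\bx)=\E\prod_{i=1}^nZ_t(x_i)$. For a jump of relative size $j=O(\theta)$, we have $(1+j)^k-1\le kj+C\e\mathbf 1_{k\ge2}$. Hence Lemma~\ref{l:HC} gives
\[
\partial_tU\le\Big(\sum_iL_{x_i}+V\Big)U,\qquad V(\bx)=C_n\sum_{i<j}\frac{\mathbf 1_{x_i=x_j}}{m(x_i)}+C_n\sum_i\frac{\mathbf 1_{x_i\in\partial\Lambda}}{m(x_i)},
\]
with $C_n\ge1$. Let $P_t$, $K_t$ and $K'_t$ be the symmetric semigroups with potentials $0$, $V$ and $2V$. Their kernels are taken with respect to $m^{\otimes n}$.

For fixed $\e$, the function $U$ grows at most exponentially in $\bx$, because $Z_t(x)\le Z_t(0)e^{x/\theta}$ and the number of jumps at $0$ is dominated by a Poisson variable. The generator is bounded on exponentially weighted $\ell^\infty$ spaces and has nonnegative off-diagonal entries. Therefore $U(t)\le K_tZ_0^{\otimes n}$. The Feynman--Kac formula and the Cauchy--Schwarz inequality give
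\begin{equation}\label{e:CS}
K_t(\bx,\by)^2\le K'_t(\bx,\by)\,P_t(\bx,\by).
\end{equation}
Every bound proved below for $K$ also holds for $K'$, since $C_n$ may be doubled.

Let $w\in\{1,\psi_\e\}$, $\bw=w^{\otimes n}$ and $E_a(\bx)=e^{-a\sum_iD(x_i)}$. By \eqref{e:sup} and \eqref{e:sum}, for $a\ge0$,
\begin{equation}\label{e:kato}
P_t\bw\le C\bw,\qquad P_t(V\bw E_a)\le C\Phi(t)\,\bw E_{a'},
\end{equation}
where $a'\ge0$, and $a'>0$ if $a>0$. For instance, when $a=0$ a pair term of $V$ contributes the factor
\[
\sum_zm(z)w(z)^2\bp_t(x_i,z)\bp_t(x_j,z)\le C\Phi(t)w(x_i)w(x_j).
\]
Expand $K_t$ in powers of $V$. By \eqref{e:Phi} and \eqref{e:kato}, each factor of $V$ costs at most $C(\sqrt t+\e)$. So the series converges geometrically up to a fixed small time. By the semigroup property, for all $t,\tau\le\bar T$,
\begin{equation}\label{e:khas}
K_t\bw\le C\bw,\qquad\int_0^\tau K_s(V\bw)\,ds\le C(\sqrt\tau+\e)\bw .
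\end{equation}

Now take $w=\psi_\e$ and $t\ge S/2$. By \eqref{e:decay} and the semigroup property, $P_t(\bx,\by)\le C\bw(\bx)\bw(\by)$. By \eqref{e:CS} and \eqref{e:khas},
\[
K_{2t}(\bx,\bx)=\sum_\by m^{\otimes n}(\by)K_t(\bx,\by)^2\le C\bw(\bx)\,K_t'\bw(\bx)\le C\bw(\bx)^2 .
\]
Thus $K_t(\bx,\by)\le C\bw(\bx)\bw(\by)$ for $t\in[S,\bar T]$, which gives the bound for ASEP-B. Applying \eqref{e:CS} and \eqref{e:decay} once more,
\[
K_t(\bx,\by)\le C\prod_i\psi_\e(y_i)e^{-cD(x_i-y_i)} .
\]
Together with \eqref{e:init} this proves \eqref{e:mom}. In case (ii) we take $w=1$ and use $K_tZ_0^{\otimes n}\le(K_t'1)^{1/2}\big(P_t(Z_0^2)^{\otimes n}\big)^{1/2}$, along with \eqref{e:sum} and \eqref{e:init}.

Finally, let $w=\psi_\e$. By \eqref{e:CS}, \eqref{e:kato} and \eqref{e:khas},
\[
\int_0^\tau K_s(V\bw E_a)\,ds\le\Big(\int_0^\tau K'_s(V\bw)\,ds\Big)^{1/2}\Big(\int_0^\tau P_s(V\bw E_{2a})\,ds\Big)^{1/2}\le C(\sqrt\tau+\e)\bw E_{a''}
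\]
for some $a''>0$. Pair this with $Z_0^{\otimes n}$, and use symmetry and \eqref{e:init}. The cases $n=2$ and $n=1$ give the two terms of \eqref{e:layer}.
\end{proof}

\subsection{Proof of tightness}

For $t\ge S$, the integrated form of \eqref{e:dshe} is $Z_t=\bp_{t-S}Z_S+R_t$, where
\begin{equation}\label{e:duh}
R_t(x)=\int_S^t\sum_ym(y)\bp_{t-s}(x,y)\,dM_s(y)-\frac12\sum_{b\in\partial\Lambda}\int_S^t\bp_{t-s}(x,b)\ff_b(\eta_s)Z_s(b)\,ds .
\end{equation}

\begin{proposition}\label{p:tight}
The processes $Z^\e$ are tight in the spaces of Theorem~\ref{t:main}, and their limit points are continuous. For $t$ in a compact subset of $(0,\infty)$ and $x\in\Lambda\cap[0,1]$,
\begin{equation}\label{e:half}
\|Z_t(x)-Z_t(0)\|_2\le C\sqrt x .
\end{equation}
\end{proposition}

\begin{proof}
Fix $S$ for which \eqref{e:mom} holds, and keep $x,x'$ in a compact set. Suppose that $\zeta=|x-x'|+|t-t'|^{1/2}+\e\le1$. Let $F(s,y)=\bp_{t'-s}(x',y)-\bp_{t-s}(x,y)$, where $t\le t'$ and kernels at negative times are zero. Use \eqref{e:Phi} and \eqref{e:sup} when $t-s\le\zeta^2$, and \eqref{e:grad} otherwise. This gives
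\begin{equation}\label{e:F}
\int_S^{t'}\sup_y|F(s,y)|\,ds\le C\zeta\log(2/\zeta).
\end{equation}
By \eqref{e:sum} we also have $\sum_ym(y)|F(s,y)|e^{aD(y)}\le C$ for small $a$. In particular $m|F|\le C$.

Kunita's inequality \cite[Theorem 4.4.23]{A} bounds the $n$th moment of a compensated Poisson integral, for $n\ge2$, by a constant times the $(n/2)$th moment of its predictable bracket plus the expected sum of the $n$th powers of its absolute jumps. With Lemma~\ref{l:HC} it gives
\[
\E\Big|\int\sum_ymF\,dM\Big|^n\le C\Big(\int\sum_ymF^2\|Z_s(y)\|_n^2\,ds\Big)^{n/2}+C\theta^{n-2}\int\sum_ymF^2\|Z_s(y)\|_n^n\,ds .
\]
The boundary term in \eqref{e:duh} is bounded directly by \eqref{e:F}. Since $\theta^2\le\zeta$, we conclude that
\begin{equation}\label{e:holder}
\|R_{t'}(x')-R_t(x)\|_n\le C\zeta^{1/3}\qquad\text{for every }n .
\end{equation}

For $t$ bounded away from $S$, the field $\bp_{t-S}Z_S$ is Lipschitz in $L^n$ by \eqref{e:grad}. Kolmogorov's criterion therefore gives tightness of the interpolation of $Z$ from the grid $\e^2\Z\times\Lambda$.

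Between consecutive grid times, the number of jumps at a bulk site is dominated by a Poisson variable of bounded mean. So the oscillation of $Z$ there is $O(\theta)$ in every $L^n$. A boundary value differs from its neighbour by a factor $e^{\pm\theta}$. A union bound over $O(\e^{-3})$ cells, with $n>6$, shows that $Z$ is uniformly close to its interpolation in probability. This settles case (i).

In case (ii) take $S=0$. In view of \eqref{e:meanconv} and \eqref{e:holder}, it suffices to show that $\bp_tZ_0-Z_0\to0$ locally uniformly as $t,\e\to0$. By \eqref{e:sum}, \eqref{e:init} and the continuity of $\sZ^{ic}$, we have $\bp_tZ_0-Z_0\,\bp_t1\to0$. Since $|A_\e|\psi_\e(0)$ and $|B_\e|\psi_\e(1)$ are bounded, \eqref{e:sup} gives
\[
|\bp_t1(x)-1|=\frac12\Big|\int_0^t\big(A_\e\bp_s(x,0)+B_\e\bp_s(x,1)\big)ds\Big|\le\frac{C(\sqrt t+\e)}{\psi_\e(x)} .
\]
This tends to zero away from Dirichlet endpoints. Near those endpoints $Z_0$ is small and $\bp_t1$ is bounded.

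For \eqref{e:half}, take $t'=t$ and $x'=0$, with $S>0$ bounded away from $t$. The semigroup and boundary terms are $O(x\log(2/x))$. The points $y\le2$ contribute $O(x)$ to the variance of the martingale term, by \eqref{e:energy}. So do the points $y>2$, because $\int\sup_{y>2}|F|\,ds\le Cx$ by \eqref{e:Phi} and \eqref{e:grad}.
\end{proof}

\section{Proofs of the main theorems}\label{s:proof}

A \emph{test function} will mean a smooth function compactly supported in the interior of $I$.

\subsection{Two cancellations}

The first lemma removes the term $\Gamma$ from the bracket \eqref{e:bracket}. It takes the place of the key estimates of \cite{BG,CS}.

\begin{lemma}\label{l:key}
For every test function $\varphi$ and all $0<S<T$,
\[
\Big\|\int_S^T\langle\Gamma_t,\varphi\rangle\,dt\Big\|_2\le C\e .
\]
\end{lemma}

\begin{proof}
Let $\Pi_t(x)=Z_t(x)Z_t(x+\e)$. The two factors never jump together. So in the bulk the drift of $\Pi(x)$ is
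\[
\tfrac12Z(x)\Delta Z(x+\e)+\tfrac12Z(x+\e)\Delta Z(x)=\tfrac12\Delta\Pi(x)-\tfrac1{2\e}\big(\Gamma(x)+\Gamma(x+\e)\big).
\]
Pair this with $\e\varphi$ and sum by parts. With $\tilde\varphi(x)=\frac12(\varphi(x)+\varphi(x-\e))$, we get
\[
\int_S^T\langle\Gamma_t,\tilde\varphi\rangle\,dt=\e\Big(\langle\Pi_S-\Pi_T,\varphi\rangle+\frac12\int_S^T\langle\Pi_t,\Delta\varphi\rangle\,dt+\mathcal N\Big).
\]
Here $\mathcal N$ is a martingale increment with bracket at most $C\int_S^T\e\sum_xZ_t(x)^4dt$, the sum being over a compact set. By \eqref{e:mom}, each term in parentheses is bounded in $L^2$. Finally, $|\tilde\varphi-\varphi|\le C\e$ and $|\Gamma|\le CZ^2$.
\end{proof}

The second lemma is needed only for Theorem~\ref{t:local}.

\begin{lemma}\label{l:local}
If $b\in\partial\Lambda$ is not Dirichlet and $0<S<T$, then $\int_S^T\ff_b(\eta_t)Z_t(b)\,dt\to0$ in probability.
\end{lemma}

\begin{proof}
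By symmetry take $b=0$. The random measures $\pi^\e=\int_S^TZ_t(0)\delta_{\eta_t}dt$ on the compact space $\{\pm1\}^{\Z_{>0}}$ are tight. (For ASEP-B, extend $\eta_t$ arbitrarily beyond $N$.) Pass to a subsequence along which $\pi^\e\Rightarrow\pi$ and $\sigma=\alpha+\gamma\to\sigma_0\in[0,\infty]$.

For a finite nonempty set $G$, write $\eta_G=\prod_{j\in G}\eta(j)$. The function $\ff_0$ is a linear combination of finitely many $\eta_G$ with bounded coefficients. So it suffices to show that $\pi(\eta_G)=0$.

Since $u_\e$ is bounded, \eqref{e:amg} gives $\alpha-\gamma=O(\theta(1+\sigma))$. Hence the microscopic generator maps $\eta_G$ to
\[
\frac12\sum_{j\ge1}(\eta_{G^{j,j+1}}-\eta_G)-\sigma\mathbf 1_{1\in G}\,\eta_G+O\big(\theta(1+\sigma\mathbf 1_{1\in G})\big),
\]
where $G^{j,j+1}$ is the image of $G$ under the transposition of $j$ and $j+1$. Divide by $1+\sigma\mathbf 1_{1\in G}$. By Dynkin's formula, the integral of the resulting bounded function over a macroscopic time interval is $O(\e)$ in $L^2$. Proposition~\ref{p:tight} allows us to insert the weight $Z_t(0)$. Thus, almost surely,
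\[
\frac12\sum_{j\ge1}\pi(\eta_{G^{j,j+1}}-\eta_G)=\sigma_0\mathbf 1_{1\in G}\,\pi(\eta_G).
\]
When $\sigma_0=\infty$ and $1\in G$, this is read as $\pi(\eta_G)=0$.

If $\sigma_0>0$, the bounded function $G\mapsto\pi(\eta_G)$ is harmonic for the stirring process killed at rate $\sigma_0$ while $1\in G$. Each stirring particle is a recurrent random walk. So killing is certain, and $\pi(\eta_G)=0$.

If $\sigma_0=0$, then $\pi$ is invariant for symmetric simple exclusion on $\Z_{>0}$. Every finite invariant measure of that process is a mixture of homogeneous Bernoulli product measures \cite[Chapter VIII, \S1]{L}. By Jensen's inequality, $|\pi(\eta_G)|\le\pi(|\bar\eta^\ell|)$ for every $\ell$, where $\bar\eta^\ell=\ell^{-1}\sum_{j\le\ell}\eta(j)$. For $\theta\ell\le1$,
\[
Z_t(0)\,|\bar\eta_t^\ell|\le\frac2{\theta\ell}\,|Z_t(\e\ell)-Z_t(0)| .
\]
Hence $\E|\pi(\eta_G)|\le C\ell^{-1/2}$ by \eqref{e:half}. Now let $\ell\to\infty$.
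\end{proof}

\subsection{Identifying the limit}

\begin{lemma}\label{l:unique}
Mild solutions are unique, both pathwise and in law.
\end{lemma}

\begin{proof}
Let $\mathcal JF$ be the stochastic integral in \eqref{e:mild} with $F$ in place of $\sZ$. For $T\le\bar T$ and small $a>0$, put
\[
|F|_T^2=\int_I\psi(X)^2e^{-aX^2/(\bar T+1-T)}\,\E\big[F_T(X)^2\big]\,dX .
\]
We have $\psi(X)\sP_t(X,Y)=\psi(Y)Q_t(Y,X)$, and
\[
\frac{X^2}{\bar T+1-T}+\frac{(X-Y)^2}{T-S}\ge\frac{Y^2}{\bar T+1-S}.
\]
So It\^o's isometry and \eqref{e:cont} give $|\mathcal JF|_T^2\le C\int_0^T(T-S)^{-1/2}|F|_S^2\,dS$. Iterating, and using \eqref{e:class}, we find $\int_0^{\bar T}|\mathcal J^k\sZ|_T^2\,dT\to0$. Thus $\sZ=\sum_{k\ge0}\mathcal J^k(\oP\mu)$, which is a functional of $\mu$ and $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, including the perturbed model]
Let $\sZ$ be a limit point of $Z^\e$. By Fatou's lemma it satisfies the continuum versions of \eqref{e:mom} and \eqref{e:layer}, and hence \eqref{e:class}. By Lemma~\ref{l:unique}, it suffices to prove \eqref{e:mild}.

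For a test function $\varphi$ and $0<S<T$,
\begin{equation}\label{e:mp}
\int_S^T\langle dM_t,\varphi\rangle=\langle Z_T-Z_S,\varphi\rangle-\frac12\int_S^T\langle Z_t,\Delta\varphi\rangle\,dt .
\end{equation}
The right side converges jointly with $Z$. By \eqref{e:bracket}, Lemma~\ref{l:key} and \eqref{e:mom}, its limit is a continuous martingale in $T$ with bracket $\int_S^T\int\varphi^2\sZ_t^2\,dX\,dt$. These martingales define an orthogonal martingale measure $\mathscr M$. As in \cite{KS,CS}, take an independent white noise $W'$ and set
\[
dW=\mathbf 1_{\sZ\ne0}\,\sZ^{-1}d\mathscr M+\mathbf 1_{\sZ=0}\,dW'.
\]
By L\'evy's theorem, $W$ is a white noise, and $d\mathscr M=\sZ\,dW$.

Fix $(T,X)$ and lattice points $x\to X$. We pass to the limit in \eqref{e:duh} with $S=0$ and $t=T$. The initial term is handled by \eqref{e:meanconv}. Let $0<\tau<T/2$.

On $[0,\tau]$ we have $\bp_{T-s}(x,y)\le C\psi_\e(y)e^{-cD(y)}$, so \eqref{e:layer} applies. On $[T-\tau,T]$ we use \eqref{e:Phi}--\eqref{e:sum} and \eqref{e:mom}. On both intervals, the variance of the martingale term and the $L^1$ norm of the boundary term are at most $C(\sqrt\tau+\e)$. The same argument bounds the variance of the corresponding parts of the continuum integral by $C\sqrt\tau$.

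On $[\tau,T-\tau]$, the function $s\mapsto\bp_{T-s}(x,b)$ converges uniformly to a continuous function, which vanishes if $b$ is Dirichlet. So the boundary term tends to zero in probability, by Lemma~\ref{l:local} and \eqref{e:mom}.

For the martingale term on $[\tau,T-\tau]$, let $F(s,y)$ be a finite sum of products of indicators of time intervals with test functions. By \eqref{e:mp}, the integral $\int\langle dM_s,F(s,\cdot)\rangle$ converges jointly with $Z$ to $\iint F\sZ\,dW$. By Proposition~\ref{p:kconv}, \eqref{e:sup} and \eqref{e:mom}, and because the boundary masses vanish, we have for small $a$
\[
\limsup_{\e\to0}\E\Big|\int_\tau^{T-\tau}\!\!\langle dM_s,\bp_{T-s}(x,\cdot)-F(s,\cdot)\rangle\Big|^2\le C_\tau\int_\tau^{T-\tau}\!\!\!\int_I\big(\sP_{T-s}(X,Y)-F(s,Y)\big)^2e^{aY^2}dY\,ds .
\]
The same bound holds for the continuum integral, and the right side can be made arbitrarily small by the choice of $F$. Letting $\tau\to0$ proves \eqref{e:mild}.
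\end{proof}

\subsection{Positivity and stationary measures}

\begin{proof}[Proof of Proposition~\ref{p:wp}]
The measures $\psi e^f dX$, with $f$ bounded and Lipschitz, are dense in $\mathcal M$. Each is a limit of measures $\mu^\e$, so by a diagonal argument every $\mu\in\mathcal M$ is such a limit. The preceding proof therefore constructs a nonnegative mild solution, and it is unique by Lemma~\ref{l:unique}.

By linearity, solutions driven by the same noise are monotone in $\mu$. By the stochastic Fubini theorem, $(\sZ_{S+t})_{t>0}$ is the solution started from $\psi\sZ_S\,dX$ with the shifted noise. For the lower bound we adapt Mueller's iteration \cite{M} to $\sZ/\psi$, which solves the mild equation with kernel $Q$. We need two facts about $Q$.

First,
\begin{equation}\label{e:Qreg}
|\partial_XQ_t|\le Ct^{-1},\qquad|\partial_tQ_t|\le Ct^{-3/2}.
\end{equation}
Where $\psi(X)\ge c\sqrt t$, this follows from \eqref{e:cont} and $\psi(Y)/\psi(X)\le1+C|X-Y|/\sqrt t$. Otherwise we may suppose that $\psi(X)=X\le\sqrt t$. Then we use $\sP_t(X,Y)/X=\int_0^1(\partial_X\sP_t)(\lambda X,Y)\,d\lambda$, together with $\psi(Y)\le Y$ and \eqref{e:cont}.

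Second, there is $c_0>0$ with the following property. If $J\subset I$ is an interval of length at least $l$, and $t$ is small depending on $l$, then
\begin{equation}\label{e:Qlow}
\int_JQ_t(X,Y)\,dY\ge2c_0\qquad\text{whenever }\operatorname{dist}(X,J)\le\sqrt t .
\end{equation}
Indeed, $J$ contains an interval $J'$ of length $\sqrt t$ that lies within $3\sqrt t$ of $X$ and at distance at least $\sqrt t$ from the endpoints of $I$. On $J'$ we have $\psi(Y)/\psi(X)\ge c\max\{1,\sqrt t/\psi(X)\}$. Consider Brownian motion from $X$, killed at Dirichlet endpoints and reflected at the others. With probability at least $c\min\{1,\psi(X)/\sqrt t\}$, it lies in $J'$ at time $t$ and has boundary local time at most $\sqrt t$. This gives \eqref{e:Qlow}.

Let $U^J$ solve the mild equation with kernel $Q$ and initial function $\mathbf 1_J$. By \eqref{e:cont} and Gronwall's lemma, its moments are bounded uniformly in $J$. By \eqref{e:Qreg}, the proof of \eqref{e:holder} applies to its stochastic integral term. Fix a compact interval $J_*\subset I$. Kolmogorov's criterion gives
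\[
\mathbf P\Big(\sup_{t\le\tau,\,X\in J_*}|U^J_t(X)-Q_t\mathbf 1_J(X)|>c_0\Big)\le C\tau^2 .
\]
Suppose that $\sZ_S\ge\lambda\psi$ on $J\subset J_*$. By monotonicity and \eqref{e:Qlow}, with conditional probability at least $1-C\tau^2$ we have $\sZ\ge c_0\lambda\psi$ on $[S,S+\tau]\times J$, and also at time $S+\tau$ on the $\sqrt\tau$-neighbourhood of $J$ in $J_*$.

Iterate this $\lceil\bar T/\tau\rceil$ times. The intervals fill $J_*$ within time $O(\sqrt\tau)$, and the total probability of failure is $O(\tau)$. Let $\tau\to0$ and use countably many $J,J_*,\lambda$. We obtain the asserted lower bound on $(S,\infty)\times I$, almost surely on the event $\sZ_S\not\equiv0$.

Finally, fix an interior point $X$. By \eqref{e:mild}, $\int\sP_{1-S}(X,Y)\sZ_S(Y)\,dY$ converges in $L^2$ to $\int\oP_1(X,Y)\mu(dY)$ as $S\to0$. This limit is positive, by the maximum principle and Hopf's lemma. Hence $\mathbf P(\sZ_S\equiv0)\to0$.
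\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stat}, including the perturbed model]
For small $\e$ we have $\alpha,\beta>0$, so the steady state is unique. Start from it, and choose $h_0(0)$ so that $\mu^\e$ is a probability measure. Along subsequences, $\mu^\e$ converges in law. By Theorem~\ref{t:main} and Proposition~\ref{p:wp}, the process $Z_T(\cdot)/Z_T(\frac12)$ converges to $\sZ_T(\cdot)/\sZ_T(\frac12)$. The law of this limit does not depend on $T>0$, so it is stationary. It remains to prove uniqueness.

Proposition~\ref{p:mom} gives $\|\sZ_T(X)\|_n\le C\psi(X)$ at positive times. With \eqref{e:Qreg} and Kolmogorov's criterion, this shows that $\sZ_T/\psi$ is continuous on $[0,1]$. It is also positive. So stationary laws are carried by the Polish space of normalized functions $f$ with $f/\psi$ continuous and positive. As in \cite{R}, we use Hilbert's metric
\[
d(f,f')=\max\log(f'/f)-\min\log(f'/f).
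\]

By monotonicity, the distance between two solutions with the same noise does not increase. If it is positive, then it strictly decreases over one unit of time. To see this, apply Proposition~\ref{p:wp} to the solution started from the nonzero, nonnegative function $f'-f\min(f'/f)$.

Now run two stationary solutions with the same noise. Their distance decreases to a limit $d_\infty$. The pairs of profiles at integer times are tight, since their marginals are fixed. Take a limit point. The time-one map is nonexpansive, and hence continuous in probability. So for the pair started from that limit point, the distances at times $0$ and $1$ both have the law of $d_\infty$. Strict decrease forces $d_\infty=0$. The two stationary laws are therefore equal.
\end{proof}

This also completes the proof of Theorem~\ref{t:local}.

\subsection{Necessity of the assumption}\label{s:converse}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
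The initial data are arbitrary, so we may take $S=0$ and normalize by $\min_JZ_0=1$. Suppose that, along a subsequence, the supremum in the theorem is at most $R$ with probability at least $c_1>0$.

\emph{An upper bound.} Let $\chi\ge0$ be a nonzero test function supported inside $J$. Stop when the quantity under the supremum first exceeds $R$. Until then, the bulk equation shows that $\log\langle Z_t,\chi\rangle$ has bounded drift and bounded bracket rate. Its stopped increments are therefore tight. Hence there is $R'$ such that the event
\[
\mathcal E=\{Z\le R'\text{ on }[0,S']\times[0,X_1]\}
\]
has probability at least $c_1/2$.

\emph{A lower bound at the origin.} Consider a second ASEP with the same $\gamma,\delta$, and with
\[
\alpha'=\gamma+\tfrac12(p-q),\qquad\beta'=\max\{\beta,\ \delta+\tfrac12(p-q)\}.
\]
By \eqref{e:rho}, it has $u'_\e=0$ and $v'_\e\ge0$, so it satisfies Assumption~\ref{a:rates} along a further subsequence. Also $\alpha'\ge\alpha$, since $\varrho_A<\frac12$.

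Let its initial height $h_0'$ differ from $h_0$ by even integers, zigzag on $J$ just below the minimum of $h_0$ there, and decrease with unit slope away from $J$. Then $h_0'\le h_0$. The basic coupling of height functions preserves this order, because we have only increased the rates of downward moves.

By Theorem~\ref{t:main}, the second process converges to the solution with initial function $\mathbf 1_J$. Its left endpoint is not Dirichlet. So by Proposition~\ref{p:wp} there is $c_2>0$ such that $\int_0^{S'}Z_t(0)\,dt\ge c_2$ with probability at least $1-c_1/4$.

\emph{The contradiction.} Let $\varphi$ be smooth, equal to $1$ near $0$ and supported in $[0,X_1)$. With $\lambda=2\kappa_A/(2\kappa_A+\e)$, put
\[
Y_t=(1-\lambda)Z_t(0)+\lambda\e\sum_{x>0}\varphi(x)Z_t(x).
\]
The identity \eqref{e:drift0} holds also when $\kappa_A=0$. After summation by parts the terms containing $\nabla Z(0)$ cancel, and the drift of $Y$ is
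\[
\frac{\nu+\kappa_A-\alpha-\gamma}{\e(2\kappa_A+\e)}\,Z_t(0)+\frac{\lambda\e}2\sum_{x>0}Z_t(x)\Delta\varphi(x).
\]
As long as $Z\le R'$ on $[0,X_1]$, both $Y$ and the last sum are bounded. So is the bracket rate of $Y$, since $(1-\lambda)^2\kappa_A/\e\le1$. Hence the time integral of the first term is tight on $\mathcal E$. By \eqref{e:blow}, this contradicts the lower bound on $\int_0^{S'}Z_t(0)\,dt$.
\end{proof}

\end{document}
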